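\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ass}{\mathsf{Ass}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\DeclareMathOperator{\Vect}{\mathbf{Vect}}
\DeclareMathOperator{\ad}{ad}

\newcommand{\bbk}{\Bbbk}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrY}{\mathscr{Y}}

\begin{document}

\title[Uniqueness of the PBW theorem]{Associative envelopes and the uniqueness of the Poincar\'e--Birkhoff--Witt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S30 (Primary), 16P90, 17A42, 17B35, 18M70 (Secondary)}

\keywords{monad, operad, universal enveloping algebra, Poincar\'e--Birkhoff--Witt theorem, Schur functor}

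\begin{abstract}
We determine all algebraic structures over a field of characteristic zero whose universal associative envelopes satisfy a Poincar\'e--Birkhoff--Witt theorem and are Noetherian for finite-dimensional algebras. There are two: associative algebras themselves, and Lie algebras. For any other finitely generated structure with a PBW theorem, envelopes grow exponentially from dimension two onwards. We then show that these other structures exist in abundance. For $n\ge180$, a very general multilinear associative polynomial of irreducible symmetry type $\lambda\vdash n$ has a PBW theorem if and only if $\lambda$ is not one of the four partitions $(n)$, $(n-1,1)$, $(2,1^{n-2})$, $(1^n)$.
\end{abstract}

\maketitle

\section{Introduction}

The universal enveloping algebra of a $d$-dimensional Lie algebra is exactly as large as the ring of polynomials in $d$ variables. This is the Poincar\'e--Birkhoff--Witt (PBW) theorem, and it is the reason why such enveloping algebras are Noetherian and have polynomial growth. The construction of the envelope, on the other hand, uses nothing special about the commutator. Any family of multilinear associative polynomials, taken with all the identities it satisfies, defines a type of algebras, and each algebra $A$ of that type has a universal associative envelope $U(A)$. It is natural to ask which families have a PBW theorem.

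The question was given a precise meaning by Mikhalev and Shestakov~\cite{MiSh}, and in functorial terms by Dotsenko and Tamaroff~\cite{DT}. The latter authors say that a morphism of monads has the PBW property if the underlying space of the envelope of $A$ is a functor of the underlying space of $A$. They prove that this happens exactly when the target is a free right module over the source. Their criterion allows one to test a given structure. In this paper we fix the target to be the associative operad $\Ass$, work over a field of characteristic zero, and let the source be arbitrary.

Our main result (Theorem~\ref{th:Main}) says that the classical PBW theorem is the only one of its kind. If a morphism of monads $\scrM\to\Ass$ has the PBW property and the envelope of the two-dimensional Abelian algebra is Noetherian, then $\scrM$ is either $\Ass$ or $\Lie$. For finitely generated structures, the same conclusion holds as soon as one algebra of finite dimension at least two has an envelope of subexponential growth. No coproduct is assumed, and there is no restriction on the arities of operations or on the form of identities. The source of this rigidity is representation-theoretic: in any other structure with the PBW property, the $S_n$-module of $n$-ary operations, $n\ge2$, contains none of the irreducible modules
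\[
(n),\qquad (n-1,1),\qquad (2,1^{n-2}),\qquad (1^n).
\]
We call these partitions \emph{exceptional}.

One might suspect that no other nontrivial PBW theorem exists at all. Our second result (Theorem~\ref{th:Generic}) shows that, on the contrary, the four exceptional partitions are the only obstruction for a generic irreducible operation of large arity. For every other partition $\lambda$ of $n\ge180$, a very general polynomial of type $\lambda$ has the PBW property, and satisfies no identities besides its symmetries. There are also explicit examples, such as the linearisation of
\[
(ab-ba)(cx^2d-dx^2c)\,x^5 .
\]

Earlier work on this question deals with particular operations. Trilinear operations were classified by Bremner and Peresi~\cite{BP}. Envelopes of individual algebras for these operations and for alternating sums were computed with Gr\"obner bases by Bremner and Elgendy \cite{Br,BE,El}. The envelopes of Abelian algebras for alternating sums and for Lie triple systems are the homogeneous algebras studied by Berger~\cite{Be} and by Dubois-Violette and Popov~\cite{DVP}. All these operations involve exceptional partitions, so our results rule out the PBW property for all of them at once. Khoroshkin~\cite{Kh} has studied the PBW property for the associative algebra that controls modules over an operadic algebra; that is a different notion of envelope.

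The proof of uniqueness starts from the criterion of~\cite{DT}. We examine the elements of a free algebra which have arbitrary degree in one variable and are linear in two others. A growth estimate forces three polynomials to be algebraically dependent, and this reveals a group law, much as in the work of Elekes and R\'onyai~\cite{ER}. Freeness then allows us to divide the given operation until only the commutator is left. For existence, we construct $GL$-invariant spaces of relations which are strongly free in the sense of Anick~\cite{An}. That such relations can be deformed without obstruction is familiar from \cite{BG,FV}. The difficulty is that the usual test, absence of overlaps between leading monomials, is not available for $GL$-invariant relations; we replace it by an orthogonality argument.

We do not list all the structures with non-Noetherian envelopes, and we do not know whether one of them can satisfy a nontrivial identity. No attempt has been made to optimise the bound $180$.

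\section{Recollections: operads, envelopes, modules}

Throughout, $\bbk$ is a field of characteristic zero. We refer to \cite{LV} for background on operads.

\subsection{Operads}
We identify a symmetric sequence $\scrX$ with the endofunctor $\scrX(V)=\bigoplus_n\scrX(n)\otimes_{S_n}V^{\otimes n}$, which may also be evaluated on super vector spaces. We put $f_\scrX(t)=\sum_n\dim\scrX(n)\,t^n/n!$; then $f_{\scrX\circ\scrY}=f_\scrX\circ f_\scrY$ if $\scrY(0)=0$. The operad $\Ass$ encodes non-unital associative algebras, and $T(V)=\bbk\oplus\Ass(V)$ is the tensor algebra. An algebra over an operad is \emph{Abelian} if all operations of arity at least two vanish on it.

\subsection{Envelopes}
Let $\phi\colon\scrM\to\Ass$ be a morphism of monads on $\Vect_\bbk$. Restriction along $\phi$ has a left adjoint $\phi_!$, and we write $U(A)=\bbk\oplus\phi_!(A)$. The envelope of the free algebra $\scrM(V)$ is $T(V)$. The morphism $\phi$ has the \emph{PBW property} if there is an endofunctor $\scrY$ of $\Vect_\bbk$ with $\phi_!(A)\cong\scrY(A)$ naturally in the $\scrM$-algebra~$A$. We shall use the following case of the main result of \cite{DT}.

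\begin{theorem}[{\cite[Th.~3.1]{DT}}]\label{th:DT}
The morphism $\phi$ has the PBW property if and only if $\Ass$ is a free right $\scrM$-module. If $\Ass\cong\scrY\circ\scrM$ as right modules, then the composite $\scrY(A)\to\Ass(A)\to\phi_!(A)$ is an isomorphism for every $\scrM$-algebra $A$.
\end{theorem}

\subsection{Modules}
For a suboperad $\scrP\subset\Ass$, let $\scrX(V)$ be the quotient of $T(V)$ by the ideal generated by the values of all operations from $\scrP$ of arity at least two. This is the envelope of the Abelian algebra $V$. We have $\scrX(0)=\scrX(1)=\bbk$ and $\scrX(2)=\Ass(2)/\scrP(2)$. Choose an equivariant section $\scrX\to T$, and extend it to a map of right $\scrP$-modules
\[
\mu\colon\scrX\circ\scrP\to T .
\]
Each multilinear element of the ideal is a sum of results of substituting an operation from $\scrP$ into a word of smaller length. By induction on arity, $\mu$ is surjective.

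\begin{proposition}\label{prop:Criterion}
The following are equivalent:
\begin{enumerate}
\item the inclusion $\scrP\subset\Ass$ has the PBW property;
\item $f_\scrX(f_\scrP(t))=1/(1-t)$;
\item $\mu$ is an isomorphism.
\end{enumerate}
If they hold, then for every $\scrP$-algebra $A$ the span of products of at most $j$ elements of $A$ in $U(A)$ is isomorphic to the part of $\scrX(A)$ of degree at most~$j$.
\end{proposition}

\begin{proof}
Assume (1), with the endofunctor $\scrY$. Abelian algebras give $\bbk\oplus\scrY\cong\scrX$, and then free algebras give $\scrX\circ\scrP\cong T$, whence (2). Surjectivity of $\mu$ shows that (2) implies (3), and (3) implies (1) by Theorem~\ref{th:DT}. The last assertion follows from the same theorem, since $\mu$ expresses a word of length $j$ through elements of $\scrX$ of arity at most~$j$.
\end{proof}

\subsection{Monads}
Nothing is lost by considering suboperads only.

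\begin{proposition}\label{prop:Monads}
A morphism of monads $\phi\colon\scrM\to\Ass$ with the PBW property is an isomorphism onto a suboperad.
\end{proposition}

\begin{proof}
Endofunctors of $\Vect_\bbk$ preserve surjections, so the image $\scrP$ of $\phi$ is a submonad. By polarisation, a subfunctor of $\Ass$ is spanned by the values of its multilinear elements. Hence $\scrP$ is a suboperad. The envelope of a $\scrP$-algebra does not change when we regard it as an $\scrM$-algebra. Looking at Abelian $\scrP$-algebras, we conclude that $U(A)\cong\scrX(A)$ naturally for all $\scrM$-algebras $A$.

The map $\scrM(V)\to\scrP(V)$ induces the identity of $T(V)$ on envelopes, so $\scrX$ takes it to an isomorphism. The identity functor is a direct summand of $\scrX$, so the map itself is an isomorphism.
\end{proof}

\section{Uniqueness of the classical PBW theorem}

In this section, $\scrP\subset\Ass$ is a suboperad with the PBW property. Thus $\mu\colon\scrX(\scrP(V))\to T(V)$ is bijective for every super vector space $V$. Being a map of right modules, $\mu$ commutes with all parity-preserving substitutions of elements of free $\scrP$-algebras for the generators.

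\subsection{Binary operations}

\begin{proposition}\label{prop:Binary}
If $\scrP(2)\ne0$, then $\scrP=\Lie$ or $\scrP=\Ass$. If $\scrP(2)=0$, then $\scrP(\bbk x)=\bbk x$ for a generator $x$ of either parity.
\end{proposition}

\begin{proof}
The space $A=\scrP(\bbk x)$ is spanned by powers of $x$, and $\mu$ embeds $\scrX(2)\otimes_{S_2}A^{\otimes2}$ in $\bbk[x]$. If $\scrP(2)=0$, this embedding is the product map on $A\otimes A$. It would annihilate $x\otimes x^n-x^n\otimes x$ for any $x^n\in A$, so $A=\bbk x$.

Let now $\scrP(2)\neq0$, and take $x$ even. If $\dim\scrP(2)=2$, then $\scrP=\Ass$. If $\scrP(2)$ is spanned by the anticommutator, then $\mu$ annihilates $x\wedge x^2\in\Lambda^2(A)$, which is impossible.

In the remaining case $\scrP(2)$ is spanned by the commutator, and $S^2(A)$ embeds in $\bbk[x]$. If $x^n\in A$ with $n\geq2$, then $x^{2n-1}\in A$, and the equality $x\cdot x^{2n-1}=x^n\cdot x^n$ is a contradiction. Hence $A=\bbk x$ and $\scrX(\bbk x)=\bbk[x]$. Since $\scrX(V)$ is a natural quotient of $S(V)$, we get $\scrX(V)=S(V)$. Therefore $f_\scrP=-\log(1-t)=f_{\Lie}$, and $\scrP=\Lie$.
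\end{proof}

\subsection{A functional equation}

\begin{proposition}\label{prop:Equation}
Let $\psi\in\bbk[s,t]$ be a nonzero homogeneous polynomial divisible by $s-t$. If $\psi(p_0,p_1)$, $\psi(p_1,p_2)$, $\psi(p_0,p_2)$ are algebraically dependent, then $\psi$ is proportional to $(s^e-t^e)^r$ for some $e,r\ge1$.
\end{proposition}

\begin{proof}
Both partial derivatives of $\psi$ are nonzero, and $-\psi_s/\psi_t=h(s/t)$ for a rational function $h$. The Jacobian of the three polynomials vanishes:
\[
\psi_s(p_0,p_1)\psi_s(p_1,p_2)\psi_t(p_0,p_2)+\psi_t(p_0,p_1)\psi_t(p_1,p_2)\psi_s(p_0,p_2)=0 .
\]
This says that $h(v)h(w)=h(vw)$, so $h(w)=w^{e-1}$ for an integer $e$. With $d=\deg\psi$, Euler's formula gives $d\,\psi=t^{1-e}(t^e-s^e)\psi_t$. Thus $e\ne0$ and
\[
\frac{\psi_t}{\psi}=\frac{d\,t^{e-1}}{t^e-s^e}.
\]
The residue at $t=s$ is $d/e$. It is also the multiplicity $r\ge1$ of $t-s$ in $\psi$. Hence $e>0$ and $d=er$. The quotient $\psi/(s^e-t^e)^r$ is homogeneous of degree zero and does not depend on $t$, so it is a constant.
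\end{proof}

\subsection{The exceptional partitions}

\begin{theorem}\label{th:Four}
Let $\scrP\subset\Ass$ have the PBW property, and suppose that $\scrP$ is neither $\Lie$ nor $\Ass$. Then no exceptional partition occurs in $\scrP(n)$ for any $n\ge2$.
\end{theorem}

\begin{proof}
Let $V$ have a basis $x,y,z$ whose elements are all even or all odd. By Proposition~\ref{prop:Binary}, we have $\scrP(2)=0$ and $\scrP(\bbk x)=\bbk x$. Grade $T(V)$ by the degrees in $y$ and $z$. Denote by $B_y$, $B_z$ and $M$ the components of $\scrP(V)$ of bidegrees $(1,0)$, $(0,1)$ and $(1,1)$, and by $N$ the component of $T(V)$ of bidegree $(1,1)$.

The elements of length $n$ in $B_y$ form the space $\scrP(n)\otimes_{S_{n-1}}(\bbk x)^{\otimes(n-1)}$. By the branching rule, for even $x$ this space is nonzero exactly when $(n)$ or $(n-1,1)$ occurs in $\scrP(n)$. For odd $x$ the same holds with the two transposed partitions. So we have to prove that $B_y=\bbk y$ in both cases. Assume the contrary.

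For a polynomial $\psi=\sum c_{ij}s^it^j$, write $\psi\langle w\rangle=\sum c_{ij}x^iwx^j$. There is a homogeneous $\psi\ne0$ of positive degree with $\psi\langle y\rangle\in B_y$. We may assume that its degree is even: composing the corresponding operation with itself in the argument $y$ replaces $\psi$ by $\pm\psi(s,\pm t)\psi(s,t)$. Setting $y=x$ and using $\scrP(\bbk x)=\bbk x$, we see that $s-t$ divides $\psi$.

Elements of odd length have the same parity as the generators, and so may be substituted for them without any signs. In particular, the substitutions
\[
\theta_y\colon y\mapsto\psi\langle y\rangle,\qquad \theta_z\colon z\mapsto\psi\langle z\rangle
\]
preserve $\scrP(V)$, and the operator $w\mapsto\psi\langle w\rangle$ preserves the part of $M$ of odd length.

\smallskip
\emph{Step 1: consequences of freeness.}
In bidegree $(1,1)$, the map $\mu$ is an isomorphism
\begin{equation}\label{eq:Split}
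(E\otimes M)\oplus(E'\otimes B_y\otimes B_z)\cong N ,
\end{equation}
where $E$ and $E'$ are graded by the degree in $x$, with components
\[
E_i=\scrX(i+1)\otimes_{S_i}(\bbk x)^{\otimes i},\qquad E'_i=\scrX(i+2)\otimes_{S_i}(\bbk x)^{\otimes i}.
\]
Each $E_i$ is nonzero, as it surjects onto the component of degree $i+1$ of $\scrX(\bbk x)=\bbk[x]$. Grading $M$ and $N$ by the degree in $x$ as well, we obtain
\begin{equation}\label{eq:Growth}
\sum_{i\le j}\dim M_i\le\dim N_j=(j+1)(j+2).
\end{equation}

Let $K=\mu(E\otimes M)$. We claim that $K=\bbk[x]M\bbk[x]$; one inclusion is clear. For the other, take a homogeneous $m\in M$ and a new variable $w$ of the same parity, and define $B_w$ in the same way as $B_y$. Every word $x^iwx^j$ lies in $\mu(E\otimes B_w)$, and the substitution $w\mapsto m$ sends $B_w$ to $M$. Hence $x^imx^j\in K$.

The isomorphism \eqref{eq:Split} commutes with $\theta_y$ and $\theta_z$. On $B_y\subset\bbk[s,t]\langle y\rangle$, the operator $\theta_y$ is multiplication by $\psi$. So $B_y$ is a non-negatively graded torsion-free $\bbk[\theta_y]$-module, and is therefore free; the same holds for $B_z$. Consequently,
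\begin{equation}\label{eq:Free}
N/K\cong E'\otimes B_y\otimes B_z\quad\text{is a free $\bbk[\theta_y,\theta_z]$-module.}
\end{equation}

\smallskip
\emph{Step 2: the shape of $\psi$.}
Let $D_y$ and $D_z$ be the derivations of $T(V)$ that send $x$ to $y$ and to $z$ respectively, and annihilate $y$ and $z$. They preserve $\scrP(V)$, so $m_0=D_z(\psi\langle y\rangle)$ is an element of $M$ of odd length.

Project $N$ onto the span of the words $x^iyx^jzx^l$, and identify such a word with $p_0^ip_1^jp_2^l$. The image of $m_0$ is
\[
\frac{\psi(p_0,p_1)-\psi(p_0,p_2)}{p_1-p_2}\ne0 .
\]
The operators $\theta_y$, $\theta_z$ and $\psi\langle-\rangle$ become multiplications by $\psi(p_0,p_1)$, $\psi(p_1,p_2)$ and $\psi(p_0,p_2)$. If these polynomials were algebraically independent, then applying monomials in the three operators to $m_0$ would make the left hand side of \eqref{eq:Growth} grow at least cubically in $j$. So they are dependent, and by Proposition~\ref{prop:Equation} we may assume that $\psi=(s^e-t^e)^r$.

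\smallskip
\emph{Step 3: division.}
Put $u=x^e$. From now on $[a,b]$ means $ab-ba$, whatever the parities. Let $\alpha$ and $\beta$ be the commuting operators on $N$ that replace $y$ by $[u,y]$ and $z$ by $[u,z]$ respectively. Then
\[
\alpha^r=\theta_y,\qquad\beta^r=\theta_z,\qquad\alpha+\beta=\ad u ,
\]
and these three operators preserve $K$. We claim that for $w\in N$ and a nonzero polynomial $g$,
\begin{equation}\label{eq:Division}
g(\alpha,\beta)\,w\in K\quad\Longrightarrow\quad w\in K .
\end{equation}
Regard $N$ as a module over the polynomial ring $\bbk[\alpha,\beta]$. The field $\bbk(\alpha,\beta)$ has degree $r^2$ over $F=\bbk(\alpha^r,\beta^r)$. It equals $F[\alpha+\beta]$, because the $r^2$ conjugates $\zeta\alpha+\zeta'\beta$, where $\zeta$ and $\zeta'$ are $r$-th roots of unity, are distinct. Thus, once the nonzero elements of $\bbk[\alpha^r,\beta^r]$ are inverted, $K$ becomes a $\bbk(\alpha,\beta)$-subspace of the localisation of $N$. If $g(\alpha,\beta)w\in K$, this subspace contains $w$. Then the class of $w$ in $N/K$ is a torsion element over $\bbk[\theta_y,\theta_z]$, and it vanishes by~\eqref{eq:Free}.

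\smallskip
\emph{Step 4: the contradiction.}
We have $\psi\langle y\rangle=(\ad u)^r(y)$, so
\[
m_0=\sum_{i+j=r-1}(\alpha+\beta)^i\alpha^j\,[D_zu,y].
\]
By \eqref{eq:Division}, $[D_zu,y]\in K$. Exchanging $y$ and $z$, we also get $[D_yu,z]\in K$.

If $e=1$, then $[z,y]\in K$. This element has degree zero in $x$, so it lies in $M$, contrary to $\scrP(2)=0$.

If $e\ge2$, put $w=D_yD_zu$. Applying $D_yD_z$ to the equality $[u,x]=0$ gives
\[
[x,w]=[D_yu,z]+[D_zu,y]\in K .
\]
Hence $(\alpha+\beta)w=\sum_{i+j=e-1}x^i[x,w]x^j\in K$, and $w\in K$ by \eqref{eq:Division}. Now set $y=z=x$. This annihilates $M$, since $\scrP(\bbk x)=\bbk x$, and so it annihilates $K$. But it sends $w$ to $e(e-1)x^e\ne0$.
\end{proof}

\subsection{The main result}
By Proposition~\ref{prop:Monads}, the monad in the following statement is an operad, so it makes sense to speak of Abelian algebras and of finite generation.

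\begin{theorem}\label{th:Main}
Let $\phi\colon\scrM\to\Ass$ be a morphism of monads with the PBW property. Exactly one of the following holds:
\begin{enumerate}
\item $\phi$ is an isomorphism;
\item $\phi$ is an isomorphism onto $\Lie$;
\item the envelope of the two-dimensional Abelian $\scrM$-algebra is neither left nor right Noetherian.
\end{enumerate}
In the third case, if $\scrM$ is finitely generated, then that envelope contains a free algebra on two generators, and $U(A)$ has exponential growth for every $\scrM$-algebra $A$ with $2\le\dim A<\infty$.
\end{theorem}

\begin{proof}
Identify $\scrM$ with a suboperad $\scrP$, and let $V$ have an even basis $x,y$. In the first two cases $\scrX(V)$ is $\bbk\oplus V$ or $S(V)$, and is Noetherian.

Otherwise, Theorem~\ref{th:Four} shows that every word occurring in a homogeneous element of $\scrP(V)$ of length at least two contains $y$ at least twice. So $\scrX(V)$ surjects onto $T(V)/(y)^2$. The ideal $\bbk[x]y\bbk[x]$ of this quotient is annihilated by $y$ on both sides, and is free of infinite rank over $\bbk[x]$ on both sides. It is therefore finitely generated on neither side.

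Suppose that $\scrP$ is generated in arities at most $m$. Each word in a defining relation of $\scrX(V)$ then has a subword $yx^jy$ with $j\le m-2$. No product of the words $yx^m$ and $yx^{m+1}$ has such a subword, so these two words generate a free subalgebra of $\scrX(V)$. If $\dim A\ge2$, the graded algebra $\scrX(A)$ surjects onto $\scrX(V)$, and the last assertion of Proposition~\ref{prop:Criterion} completes the proof.
\end{proof}

\subsection{PBW non-theorems}
Theorem~\ref{th:Four} gives a test which requires no knowledge of the identities of a structure.

\begin{corollary}
Let $n\ge3$, and let $\scrM\to\Ass$ be a morphism of operads whose image is generated by a nonzero multilinear polynomial $f$ of degree $n$. The PBW property fails if $f$ has a nonzero value in $\bbk\langle x,y\rangle$ with one argument equal to $y$ and all the others equal to $x$. It also fails if $f$ is the alternating sum, and for every $f$ when $n=3$.
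\end{corollary}

\begin{proof}
The image has no binary operations, and in each case it contains an exceptional partition in arity $n$. Apply Proposition~\ref{prop:Monads} and Theorem~\ref{th:Four}.
\end{proof}

\section{Case of generic operations}

We now show that the third case of Theorem~\ref{th:Main} occurs for nontrivial structures, and that Theorem~\ref{th:Four} is sharp.

\subsection{Patterns}
A \emph{pattern} of length $n$ is a partition of the set $\{1,\dots,n\}$ into blocks, each of which is declared either symmetric or skew. Blocks need not be intervals. A pattern defines the subfunctor $\scrR(V)\subset V^{\otimes n}$ of tensors that are symmetric in the positions of each symmetric block, and skew-symmetric in those of each skew block. We also view $\scrR$ as an $S_n$-submodule of $\Ass(n)$. A pattern is \emph{admissible} if the following two conditions hold, possibly after exchanging the words ``symmetric'' and ``skew'' throughout:
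\begin{enumerate}
\item[(a)] the set $\{1,\dots,a\}$ is a skew block for some $a\ge2$, and $n-1$ and $n$ belong to one symmetric block;
\item[(b)] for each $j$ with $1\le j\le n-2$, some skew block has elements $i\neq i'$ such that $i+j$ and $i'+j$ belong to one symmetric block.
\end{enumerate}

\begin{proposition}\label{prop:Series}
Let $\scrR$ be defined by an admissible pattern of length $n$, and put $\rho=\dim\scrR(n)/n!$ and $\scrX(V)=T(V)/(\scrR(V))$. Then
\[
f_\scrX(t)=\frac1{1-t+\rho t^n}.
\]
\end{proposition}

\begin{proof}
The argument is unaffected by exchanging the two kinds of blocks, so we use (a) and (b) as stated. We may take $\bbk=\mathbb{Q}$. Fix a degree $m$ and a space $V$ with a basis of $m$ elements, and declare the words in that basis orthonormal. Let $I$ be the ideal generated by $\scrR(V)$, and let $H_j$ be the orthogonal complement of $I_j$ in $V^{\otimes j}$. For $0\le j\le m-n$, put
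\[
R_j=V^{\otimes j}\otimes\scrR(V)\otimes V^{\otimes(m-n-j)},\qquad
Z_j=H_j\otimes\scrR(V)\otimes V^{\otimes(m-n-j)} .
\]
Since $R_j\subset Z_j+\sum_{i\le j-n}R_i$, we have $I_m=\sum_jZ_j$. We shall prove that this sum is direct.

If $0<j-i<n-1$, then by (b) some transposition of positions acts as $1$ on $R_i$ and as $-1$ on $R_j$, so $R_i\perp R_j$. If $j-i\ge n$, then $R_i\perp Z_j$ by the definition of $H_j$. Thus $Z_i\perp Z_j$ for $i<j$ unless $j-i=n-1$. It is therefore enough to treat the indices in one residue class modulo $n-1$, and we restrict $i$ and $j$ to that class.

Cut the row of $m$ positions after each position $i+a$. This writes $V^{\otimes m}$ as a tensor product of spaces attached to segments. The subspace $R_i$ is defined by two conditions: the block $\{1,\dots,a\}$ prescribes a subspace for the segment ending at $i+a$, and the other blocks prescribe a subspace for the next segment. A segment carries at most two prescribed subspaces, coming from some $R_i$ and from $R_{i+n-1}$. They intersect trivially, because a tensor that is symmetric in the positions $i+n-1$, $i+n$ and skew-symmetric in the positions $i+n$, $i+n+1$ is zero.

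So we can choose, for each segment, a basis containing bases of its prescribed subspaces. Every $R_i$ is then spanned by a subset of the product basis, and the subsets for $R_j$ and $R_{j-n+1}$ are disjoint. It follows that
\[
R_j\cap\sum_{i<j}R_i\ \subset\sum_{i\le j-n}R_i .
\]
The right hand side is orthogonal to $Z_j$. Hence $Z_j\cap\sum_{i<j}Z_i=0$, as required.

All these subspaces are multigraded. Put $\xi_j=\dim\scrX(j)/j!$. The multilinear part of $I_m=\bigoplus_{j=0}^{m-n}Z_j$ gives $1-\xi_m=\rho\sum_{j=0}^{m-n}\xi_j$ for all $m$, which is the stated formula.
\end{proof}

\subsection{New PBW theorems}
For a submodule $\scrR\subset\Ass(n)$ with $n\ge2$, let $\scrF(\scrR)$ be the free operad on $\scrR$, and let $\scrP$ be its image in $\Ass$. We then have $\scrX(V)=T(V)/(\scrR(V))$, and there are surjections
\begin{equation}\label{eq:Surj}
\scrX\circ\scrF(\scrR)\to\scrX\circ\scrP\to T .
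\end{equation}
With $\rho=\dim\scrR(n)/n!$, the series $f_{\scrF(\scrR)}$ is the compositional inverse of $t-\rho t^n$. Therefore both maps in \eqref{eq:Surj} are bijective if and only if
\begin{equation}\label{eq:Series}
f_\scrX(t)=(1-t+\rho t^n)^{-1}.
\end{equation}
By Proposition~\ref{prop:Criterion}, equality \eqref{eq:Series} holds exactly when $\scrP$ is freely generated by $\scrR$ and has the PBW property.

\begin{theorem}\label{th:New}
Let $\scrR$ be defined by an admissible pattern. Every submodule $\scrR'\subset\scrR$ freely generates a suboperad of $\Ass$ with the PBW property.
\end{theorem}

\begin{proof}
For $\scrR'=\scrR$, this is Proposition~\ref{prop:Series}. In general, write $\scrR=\scrR'\oplus\scrR''$, so that $\scrF(\scrR)$ is spanned by trees with vertices labelled by $\scrR'$ or $\scrR''$. From each tree, cut off the maximal branches labelled entirely by $\scrR'$. This shows that $\scrF(\scrR)$ is a free right $\scrF(\scrR')$-module. Its generators are the trees, the trivial one included, in which every vertex having only leaves as inputs is labelled by $\scrR''$. Hence $\Ass$ is free over $\scrF(\scrR')$, and Theorem~\ref{th:DT} applies.
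\end{proof}

As an example, take the pattern of length $11$ with the blocks
\begin{equation}\label{eq:Eleven}
\{1,2\},\ \{3,6\}\ \text{(skew)},\qquad\{4,5,7,8,9,10,11\}\ \text{(symmetric)}.
\end{equation}
Condition (b) holds with the pair $\{3,6\}$ for $j=1,2,4,5$, and with the pair $\{1,2\}$ for $j=3,6,7,8,9$. We obtain the following statement.

\begin{corollary}
Let $A$ be a vector space, and let $\omega\colon\Lambda^2(A)\otimes\Lambda^2(A)\otimes S^7(A)\to A$ be any linear map. Let $U$ be the quotient of $T(A)$ by the relations
\[
(ab-ba)(cx^2d-dx^2c)\,x^5=\omega\bigl((a\wedge b)\otimes(c\wedge d)\otimes x^7\bigr),\qquad a,b,c,d,x\in A .
\]
As a vector space, $U$ is naturally isomorphic to the corresponding quotient for $\omega=0$, and $A$ embeds in $U$.
\end{corollary}

\subsection{Patterns containing a given representation}
Denote by $S^\lambda$ the irreducible module associated with a partition $\lambda$.

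\begin{proposition}\label{prop:Patterns}
Let $\lambda$ be a partition of $n\ge180$ which is not exceptional. Then $S^\lambda$ occurs in the module of some admissible pattern.
\end{proposition}

\begin{proof}
Exchanging the two kinds of blocks transposes all partitions. So we may assume that the number $\ell$ of rows of $\lambda$ is at most $\lambda_1$; then $\ell\le(n+1)/2$ and $\lambda_1\ge14$.

The functor of a pattern is a tensor product of symmetric and exterior powers. By the Pieri rules, it contains $\lambda$ in the following situation: removing from $\lambda$, one after another, vertical strips of the sizes of the skew blocks leaves a diagram $\nu$, and the sizes of the symmetric blocks are obtained by subdividing the rows of $\nu$.

\smallskip
\emph{The case $\ell\le7$.}
We remove two vertical strips of size two. If $\lambda$ is a hook, then $\ell\ge3$, and each time we remove the last box of the first row and the bottom box. Otherwise $\lambda_2\ge2$, and each time we remove the last boxes of the two bottom rows. The resulting $\nu$ has $n-4$ boxes, so $\nu_1\ge7$.

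Set aside seven boxes of the first row, and divide what remains of each row into groups of five and at most four single boxes. This gives $q\le28$ single boxes and $p=(n-11-q)/5>28$ groups of five. We start the pattern with \eqref{eq:Eleven}, and continue it with $p$ symmetric intervals of length five, of which $q$ are each preceded by one singleton block.

Condition (a) is clear, and (b) has been checked for $j\le9$. Let $j\ge10$. If $j+1$ and $j+2$ lie in one block, we use the pair $\{1,2\}$. If not, one of the intervals of length five begins at $j+2$ or at $j+3$. It contains $j+3$ and $j+6$, and we use the pair $\{3,6\}$.

\smallskip
\emph{The case $\ell\ge8$.}
Remove the last boxes of the six bottom rows, and then the last boxes of the two bottom rows that remain. The resulting $\nu$ has $n-8$ boxes.

Set aside four boxes of the first row, and divide what remains of each row into pairs and at most one single box. This gives $q\le(n+1)/2$ single boxes and $p=(n-12-q)/2$ pairs. Since $5q\le3n-36$, we have $q\le3p$. We start the pattern with
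\[
\{1,\dots,6\},\ \{7,10\}\ \text{(skew)},\qquad\{8,9,11,12\}\ \text{(symmetric)},
\]
and continue it with $p$ symmetric intervals of length two, each preceded by at most three of the $q$ singletons.

Again (a) is clear. For $j=1,2$, condition (b) holds with the pair $\{7,10\}$. The positions $i$ for which $i$ and $i+1$ lie in one symmetric block start at $8$, end at $n-1$, and follow each other at distances at most five. So for $3\le j\le n-2$, one such pair lies in $\{j+1,\dots,j+6\}$, and (b) holds with two elements of the first block.
\end{proof}

\subsection{Classification of generic irreducible operations}
We say that a multilinear polynomial has \emph{type} $\lambda$ if it generates a copy of $S^\lambda$ in $\Ass(n)=\bbk S_n$. Such copies are the points of a projective space $\mathbb{P}_\lambda$ of dimension $\dim S^\lambda-1$. A property holds for a \emph{very general} polynomial of type $\lambda$ if it holds outside a countable union of proper closed subsets of $\mathbb{P}_\lambda$ defined over $\mathbb{Q}$.

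\begin{theorem}\label{th:Generic}
Let $\lambda$ be a partition of $n\ge180$.
\begin{enumerate}
\item If $\lambda$ is one of $(n)$, $(n-1,1)$, $(2,1^{n-2})$, $(1^n)$, then no polynomial of type $\lambda$ generates a suboperad with the PBW property.
\item For every other $\lambda$, a very general polynomial of type $\lambda$ generates a free suboperad with the PBW property. So does some polynomial of type $\lambda$ with rational coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is contained in Theorem~\ref{th:Four}. The rational example in the second part is provided by Proposition~\ref{prop:Patterns} and Theorem~\ref{th:New}.

Let $W_m\subset\mathbb{P}_\lambda$ be the locus where \eqref{eq:Series} holds up to degree $m$; thus $W_0=\mathbb{P}_\lambda$. On $W_{m-1}$, the surjections \eqref{eq:Surj} in arity $m$ show that $\dim\scrX(m)$ is at least the value prescribed by \eqref{eq:Series}. This dimension is the corank of a matrix whose entries are linear forms on $\mathbb{P}_\lambda$ with rational coefficients. By induction, every $W_m$ is Zariski open and defined over $\mathbb{Q}$. Each $W_m$ contains the rational example, so its complement is a proper closed subset. On the intersection of all the $W_m$, equality \eqref{eq:Series} holds, and the suboperad is free and has the PBW property.
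\end{proof}

\end{document}
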